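# Boosting against the Online Optimum: A 0.72 Philosopher Inequality for Bipartite Matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** In online Bayesian bipartite matching, requests drawn from known, independent, time-varying distributions must be assigned on arrival to offline agents, so as to maximize the total edge weight. The optimal online policy is PSPACE-hard to approximate within some constant. Papadimitriou, Pollner, Saberi and Wajc asked how closely an efficient policy can approach it, and the best ratio known so far is $0.678$.

We give a linear-programming (LP) based sampling algorithm with ratio $0.72$. For every $\eta>0$, it can be implemented with ratio $0.72-\eta$ in time polynomial in the input size and $1/\eta$. The algorithm builds on two ideas that Ma, Xu and Xu used for fairness maximization. *Boosting* passes the sampling probability of matched neighbors to available ones. *Attenuation* holds agents to a schedule, so that boosting can be analyzed from pairwise information. Boosting makes availabilities positively correlated. We handle this with martingale weights whose covariances are nonpositive, and we attenuate by putting prices on their variances.

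## 1 Introduction

A platform that matches supply with demand usually has good forecasts of demand, yet it must serve each request before seeing the next. With exact forecasts, the best way to do so is given by a dynamic program. That program has a state for every subset of the supply, so it is far too large to solve. *This paper asks how much of its value an efficient algorithm can recover.* Two settings illustrate the question.

**Dispatch in ride-hailing.** The pattern of ride requests changes predictably over a day, and the value of a match depends on both the driver and the rider.

**Allocation of advertising slots.** The mix of users changes by the hour, and advertisers value the same user differently.

Neither platform can learn the realized future. The best online policy is therefore the natural point of comparison.

The model is as follows. There is a set $I$ of offline agents, each of which can be matched once, and there are $T$ rounds. Round $t$ has its own finite set $J_t$ of online types. At most one online agent arrives in round $t$. It has type $j\in J_t$ with probability $p_j>0$, where $\sum_{j\in J_t}p_j\le1$, independently of the other rounds. On seeing $j$, we must either reject it or match it irrevocably to an available agent $i$, which earns $w_{ij}\ge0$. The goal is to maximize the expected total weight.

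**Related models.** In the *vertex-weighted* case, $w_{ij}\in\{0,w_i\}$. In the *known i.i.d.* case, all rounds have the same distribution. Our results cover both.

**Two assumptions on the input.** As in earlier work, (a) the order of the rounds is known, and (b) each round's distribution is listed explicitly with rational data. We assume nothing about the size of $T$ or of the probabilities.

## 2 Preliminaries and Main Contributions

### 2.1 The online optimum and the approximation ratio

Let $\mathrm{OPT}$ be the largest expected weight of any online policy, with no limit on computation. An algorithm has ratio $\alpha$ if its expected weight is at least $\alpha\cdot\mathrm{OPT}$ on every instance. Such a guarantee for an efficient algorithm is called a *philosopher inequality* [3].

A ratio of $1/2$ is attainable even against the offline optimum, and is best possible for that benchmark [7]. Papadimitriou, Pollner, Saberi and Wajc [14] proved that approximating $\mathrm{OPT}$ within some constant is PSPACE-hard, and obtained the ratio $0.51$. This was raised to $0.526$ [15], to $1-1/e$ [2], and to $0.652$ [12]. The best ratio we know of is $0.678$, due to Braverman, Derakhshan, Pollner, Saberi and Wajc [3].

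### 2.2 Benchmark linear program

We use the LP of [14, 19]. The variable $\rho_{ij}$ stands for the probability of matching $j$ to $i$, given that $j$ arrives. Write
$$x_{ij}=p_j\rho_{ij},\qquad y_{it}=\sum_{s<t}\sum_{j\in J_s}x_{ij}.$$
The program is
$$\max\ \sum_{i,j}w_{ij}x_{ij}\tag{1}$$
subject to
$$\sum_{i}\rho_{ij}\le1\qquad\forall j,\tag{2}$$
$$0\le\rho_{ij}\le1-y_{it}\qquad\forall i,\ \forall t,\ \forall j\in J_t.\tag{3}$$
Constraint (3) implies $y_{it}\le1$ for all $t\le T+1$.

**Lemma 1** ([14, 19]). *The optimal value of LP (1) is at least $\mathrm{OPT}$.*

*Proof.* Take $\rho_{ij}$ from an optimal policy. The objective then equals $\mathrm{OPT}$, and (2) holds because an arrival is matched at most once. Agent $i$ is available at the start of round $t$ with probability $1-y_{it}$. This event is independent of the type in round $t$, which gives (3). ∎

### 2.3 Overview of techniques: boosting, weights, and attenuation

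**Boosting.** Ma, Xu and Xu [10] study fairness among offline agents under known i.i.d. arrivals. Their algorithms sample only among available neighbors, so a neighbor's chance rises when its competitors are gone. Their analysis needs only pairwise information: a bound on the probability that one agent is available, given that another is. They secure this bound by attenuating agents to a common schedule. We carry this plan over to edge weights and non-identical arrivals.

The obstacle is that boosting creates positive correlation (Example 1). The algorithms of [2, 3] avoid positive correlation by discarding agents that were never matched, which wastes supply.

**Weights instead of availabilities.** We discard no one. Each agent has a weight $Q_i$, which is zero once the agent is matched and is otherwise rescaled so as to be a martingale. These weights have nonpositive covariances under *every* sampling rule. The cost of boosting then appears only in the variances $\operatorname{Var}(Q_i)$, which can be studied one agent at a time.

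**Attenuation by prices.** The variance of $Q_i$ grows when $i$ is served at an irregular rate. We fix a schedule that prescribes a whole *distribution* of service rates for each value of $y_{it}$. Prices, computed backward in time, charge each unit of service for the variance it causes later. The final accounting shows that any departure from the schedule pays for itself.

Several ingredients have earlier sources.

- Rescaling by history-dependent survival probabilities to obtain martingales was used for online matching and edge coloring by Blikstad, Svensson, Vintan and Wajc [1].
- Variance bounds on $\mathbb E[\min(1,X)]$ appear in [3, 5]. The quadratic inequality we use goes back to Scarf [16].
- Sampling rates that depend on $y_{it}$ appear in [3, 12].
- Lemma 5 uses the classical principle that a sum is most variable when its terms move together [11].

Our contribution is to control the variance that boosting creates, by means of the schedule and the prices.

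### 2.4 Main contributions

Throughout, $\alpha=18/25=0.72$ and $\varepsilon=1-\alpha=7/25$. Our algorithm, BOOST-P, is stated in Section 5.

**Theorem 1.** *Given any feasible solution of LP (1), BOOST-P earns at least $0.72\sum_{i,j}w_{ij}x_{ij}$ in expectation. Given an optimal solution, it earns at least $0.72\cdot\mathrm{OPT}$.*

BOOST-P is described with real numbers. Finite precision costs arbitrarily little.

**Theorem 2.** *For every $\eta>0$, there is an online algorithm with ratio $0.72-\eta$ whose running time is polynomial in the input size and $1/\eta$.*

The guarantee can also be met on all edges at once.

**Theorem 3.** *For every feasible solution of LP (1), some randomized online policy matches each pair $(i,j)$ with probability at least $0.72\,x_{ij}$.*

Theorem 2 improves the ratio $0.678$ of [3]. It also improves the ratios known for the vertex-weighted case, namely $0.685$ [3] and $0.69$ [4]; the latter holds against the offline optimum.

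For edge-weighted known i.i.d. arrivals, no policy achieves more than $0.703$ of the offline optimum [9]. So even in that model, the online optimum can be approximated efficiently to a better ratio than any policy can achieve against the offline optimum.

**Roadmap.** Section 4 introduces the weights. Section 5 presents BOOST-P and proves Theorem 1, using a schedule that is constructed in Section 6. Section 7 proves Theorems 2 and 3.

## 3 Other Related Works

Dütting, Feldman and Molina [6] determine the optimal competitive ratio, $1-e^{1-e}$, for unweighted matching with homogeneous Poisson arrivals. Their policy is not polynomial-time, and their guarantee does not extend to edge weights. Teng and Yang [18] show that computing the online optimum is APX-hard even for unweighted i.i.d. instances. Harris, Li, Raju and Valieva [8] round a fractional matching online with ratio $0.68$, in a setting without random arrivals. The online benchmark has also been studied with an unknown arrival order [17] and with divisible items [13].

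## 4 Sampling with Boosting

### 4.1 Motivation for weights

**Example 1.** Take two offline agents and three rounds. In each round, an online agent adjacent to both arrives with probability $1/3$. Setting every $\rho_{ij}=1/2$ is feasible. Suppose each arrival samples uniformly among its available neighbors. Both offline agents survive with probability $8/27$. The expected number of matches is $26/27$, so each survives with probability $14/27$. Since $8/27>(14/27)^2$, their availabilities are positively correlated.

### 4.2 A sampling framework

Each agent $i$ has a *level* $L_{it}$, with $L_{i1}=1$. Its *weight* at the start of round $t$ is
$$Q_{it}=\begin{cases}1/L_{it}&\text{if $i$ is available,}\\0&\text{otherwise.}\end{cases}$$

Let $\mathcal F_t$ be the history before round $t$. Using only $\mathcal F_t$, we choose *rates* $g_{ij}\ge0$ for **every** type $j\in J_t$, such that
$$\sum_i\rho_{ij}Q_{it}\,g_{ij}\le1.\tag{4}$$
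If $j$ arrives, we match it to $i$ with probability $\rho_{ij}Q_{it}g_{ij}$, and reject it with the remaining probability. Whatever happens in the round, we set
$$L_{i,t+1}=L_{it}-\sum_{j\in J_t}x_{ij}g_{ij}.\tag{5}$$
Matched agents take up no room in (4), so the available ones can be given higher rates.

**Lemma 2.** *Suppose all levels stay positive. Then each $(Q_{it})_t$ is a martingale with mean one, and $\mathbb E[Q_{it}Q_{i't}]\le1$ for $i\ne i'$. Consequently, for constants $c_i\ge0$,*
$$\operatorname{Var}\Big(\sum_ic_iQ_{it}\Big)\le\sum_ic_i^2\operatorname{Var}(Q_{it}).$$

*Proof.* Condition on $\mathcal F_t$. An available agent $i$ is matched in round $t$ with probability $H_i=Q_{it}\sum_{j\in J_t}x_{ij}g_{ij}$. By (5), $L_{i,t+1}=L_{it}(1-H_i)$. So its new weight is $Q_{it}/(1-H_i)$ with probability $1-H_i$, and zero otherwise. This proves the martingale property.

At most one agent is matched per round. Hence, if $i$ and $i'$ are both available,
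$$\mathbb E[Q_{i,t+1}Q_{i',t+1}\mid\mathcal F_t]=Q_{it}Q_{i't}\,\frac{1-H_i-H_{i'}}{(1-H_i)(1-H_{i'})}\le Q_{it}Q_{i't}.$$
If either is unavailable, the product stays zero. Thus $\mathbb E[Q_{it}Q_{i't}]\le1$, and the covariances are nonpositive. ∎

## 5 Attenuation by Prices

### 5.1 A reference schedule

If we could always take $g_{ij}=\alpha$, each pair would be matched with probability $\alpha x_{ij}$. Constraint (4) sometimes forbids this, so the rates must fluctuate.

Our schedule describes the fluctuation we are prepared for. Think of $u\in[0,1]$ as a uniform random number that measures an agent's luck. An agent that has used LP mass $y$ is served at rate $G(y,u)$. The resulting level, and the variance of the resulting weight, are
$$\ell(y,u)=1-\int_0^yG(y',u)\,dy',\qquad V(y)=\int_0^1\frac{du}{\ell(y,u)}-1.$$

**Lemma 3.** *There are a function $G:(0,1]\times[0,1]\to[0,6/5]$ and a nondecreasing function $\kappa:[0,1]\to[0,2/3]$ with the following properties.*

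- **(P1)** *$G(y,\cdot)$ is continuous and nondecreasing, $G(y,0)=0$, and $\int_0^1G(y,u)\,du=\alpha$.*
- **(P2)** *$\kappa(y)\,G(y,u)\le u$.*
- **(P3)** *$\ell(y,u)\ge1/135$.*
- **(P4)** *$(1-y)\,V(y)\le2\varepsilon\,\kappa(y)$.*

The proof is in Section 6.

In round $t$, an agent with $y_{i,t+1}=y_{it}$ has $\rho_{ij}=0$ for all $j\in J_t$. We omit such agents from that round's sums. For every other agent, define
$$G_{it}(u)=\frac1{y_{i,t+1}-y_{it}}\int_{y_{it}}^{y_{i,t+1}}G(y,u)\,dy,\qquad\beta_{it}=G_{it}(1).$$
The function $G_{it}$ inherits (P1). For every round $r$,
$$\sum_{t<r}\sum_{j\in J_t}x_{ij}\,G_{it}(u)=1-\ell(y_{ir},u).\tag{6}$$

For $g,b\in[0,\beta_{it}]$, put
$$u_{it}(g)=\min\{u:G_{it}(u)\ge g\},\qquad a_{it}(b)=\int_0^1\min\{G_{it}(u),b\}\,du.$$
We claim that
$$a_{it}(b)\le\alpha\qquad\text{and}\qquad a_{it}(b)\le b-\tfrac12\kappa(y_{it})\,b^2.\tag{7}$$
The first bound follows from (P1). For the second, write $\kappa=\kappa(y_{it})$; the case $\kappa=0$ is trivial. By (P2) and the monotonicity of $\kappa(\cdot)$, we have $G_{it}(u)\le u/\kappa$. Since $\kappa b\le4/5$, it follows that $a_{it}(b)\le\int_0^1\min\{u/\kappa,b\}\,du=b-\kappa b^2/2$.

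### 5.2 An LP-based sampling algorithm with boosting and prices (BOOST-P)

We define numbers $\tau_{it}\ge0$ for $t=T,T-1,\dots,1$. The number $\tau_{it}$ is the price of one unit of variance of $Q_{it}$. It is zero for agents omitted from round $t$.

Suppose $\tau_{ir}$ is known for all $r>t$. The marginal price and the total cost of rate $g\in[0,\beta_{it}]$ are
$$\pi_{it}(g)=\sum_{r>t}\frac{\tau_{ir}}{\ell\big(y_{ir},u_{it}(g)\big)^2},\qquad C_{it}(g)=\int_0^g\pi_{it}(\gamma)\,d\gamma.\tag{8}$$
The function $\pi_{it}$ is nonnegative and nondecreasing.

For $j\in J_t$ and $z>0$, let $b_{ij}(z)$ be the length of the initial interval $\{g\in[0,\beta_{it}]:w_{ij}-\pi_{it}(g)>z\}$. Define
$$\mu_j(z)=\sum_i\rho_{ij}b_{ij}(z),\qquad\nu_j(z)=\sum_i\rho_{ij}\,a_{it}\big(b_{ij}(z)\big),\qquad d_j(z)=1+\mu_j(z)-2\nu_j(z),\tag{9}$$
and finally
$$\tau_{it}=\sum_{j\in J_t}p_j\int_0^\infty\frac{\rho_{ij}^2\,b_{ij}(z)^2}{4\,d_j(z)}\,dz.\tag{10}$$
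By (2) and (7), $\nu_j(z)\le\min\{\alpha,\mu_j(z)\}$, so $d_j(z)\ge\varepsilon$. Also $b_{ij}(z)=0$ for $z\ge w_{ij}$. Hence $\tau_{it}$ is finite.

> **Algorithm BOOST-P**
>
> **Offline phase.** Solve LP (1). Compute (8)–(10) for $t=T,\dots,1$. Set $L_{i1}=1$ for all $i$.
>
> **Online phase.** For $t=1,\dots,T$:
>
> 1. For every $j\in J_t$, choose rates $g_{ij}\in[0,\beta_{it}]$ that satisfy (4) and maximize
> $$\sum_i\rho_{ij}Q_{it}\big(w_{ij}g_{ij}-C_{it}(g_{ij})\big).\tag{11}$$
> Take $g_{ij}=0$ for unavailable agents.
> 2. If type $j$ arrives, match it to $i$ with probability $\rho_{ij}Q_{it}g_{ij}$.
> 3. Update all levels by (5).

Since $g_{ij}\le G_{it}(1)$, equation (6) and (P3) give $L_{it}\ge\ell(y_{it},1)\ge1/135$. So Lemma 2 applies.

Step 1 is a fractional knapsack problem with capacity one. Agent $i$ offers slices $dg$ of size $\rho_{ij}Q_{it}\,dg$. Their value per unit size is $w_{ij}-\pi_{it}(g)$, which is nonincreasing in $g$. The slices of unit value above $z$ have total size
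$$X_j(z)=\sum_i\rho_{ij}\,b_{ij}(z)\,Q_{it}.$$
For every $z>0$, the greedy solution packs $\min\{1,X_j(z)\}$ of them, and no solution packs more. Therefore
$$\text{the maximum of (11) equals }\int_0^\infty\min\{1,X_j(z)\}\,dz.\tag{12}$$

### 5.3 Proof of the main Theorem 1

Define the excess variance and the scheduled cost by
$$\Delta_{it}=\operatorname{Var}(Q_{it})-V(y_{it}),\qquad\overline C_{it}=\int_0^1C_{it}\big(G_{it}(u)\big)\,du.$$
The quantity $\Delta_{it}$ may have either sign. We first show that each round earns its scheduled net value, up to a correction for excess variance.

**Lemma 4.** *For every round $t$,*
$$\sum_{j\in J_t}\sum_ix_{ij}\,\mathbb E\Big[Q_{it}\big(w_{ij}g_{ij}-C_{it}(g_{ij})\big)\Big]\ \ge\ \sum_{j\in J_t}\sum_ix_{ij}\big(\alpha w_{ij}-\overline C_{it}\big)-\sum_i\tau_{it}\Delta_{it}.$$

*Proof.* Fix $j\in J_t$ and $z>0$, and drop them from the notation. Put $\lambda=\mu-\nu\ge0$. Then $d=(1-\nu)+\lambda$ and $\mu-1+d=2\lambda$.

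Every real $s$ satisfies $\max\{s,0\}\le(s+d)^2/(4d)$. Apply this with $s=X-1$. Since $\mathbb E[X]=\mu$,
$$\mathbb E[\min\{1,X\}]\ \ge\ \mu-\frac{\mathbb E[(X-1+d)^2]}{4d}\ =\ \mu-\frac{\operatorname{Var}(X)+4\lambda^2}{4d}.\tag{13}$$

By Lemma 2, $\operatorname{Var}(X)\le\sum_i\rho_i^2b_i^2\,\big(V(y_{it})+\Delta_{it}\big)$. Using (3), (P4) and (7) in turn,
$$\sum_i\rho_i^2b_i^2\,V(y_{it})\le\sum_i\rho_ib_i^2\,(1-y_{it})V(y_{it})\le2\varepsilon\sum_i\rho_i\,\kappa(y_{it})\,b_i^2\le4\varepsilon\lambda.$$
Since $\nu\le\alpha$, this is at most $4(1-\nu)\lambda$. Now $4(1-\nu)\lambda+4\lambda^2=4d\lambda$, so (13) gives
$$\mathbb E[\min\{1,X_j(z)\}]\ \ge\ \nu_j(z)-\sum_i\frac{\rho_{ij}^2\,b_{ij}(z)^2}{4\,d_j(z)}\,\Delta_{it}.\tag{14}$$

Next, for every $g\in[0,\beta_{it}]$,
$$\int_0^\infty\min\{g,b_{ij}(z)\}\,dz=\int_0^g\max\{w_{ij}-\pi_{it}(\gamma),0\}\,d\gamma\ \ge\ w_{ij}g-C_{it}(g).$$
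Set $g=G_{it}(u)$ and integrate over $u$. Since $G_{it}$ has mean $\alpha$,
$$\int_0^\infty\nu_j(z)\,dz\ \ge\ \sum_i\rho_{ij}\big(\alpha w_{ij}-\overline C_{it}\big).\tag{15}$$
Integrate (14) over $z$, multiply by $p_j$, and sum over $j\in J_t$. The lemma follows from (12), (15) and (10). ∎

We next show that the excess variance is covered by the excess cost paid in earlier rounds.

**Lemma 5.** *For every agent $i$,*
$$\sum_r\tau_{ir}\Delta_{ir}\ \le\ \sum_t\sum_{j\in J_t}x_{ij}\Big(\mathbb E\big[Q_{it}\,C_{it}(g_{ij})\big]-\overline C_{it}\Big).$$

*Proof.* Fix a round $r$. For $t<r$, let
$$\varphi_{tr}(g)=\int_0^g\frac{d\gamma}{\ell\big(y_{ir},u_{it}(\gamma)\big)^2},$$
so that $C_{it}=\sum_{r>t}\tau_{ir}\varphi_{tr}$.

Consider any rates $g_{ij}\in[0,\beta_{it}]$ in the rounds before $r$, and define
$$\Lambda(v)=1-\sum_{t<r}\sum_{j\in J_t}x_{ij}\min\{g_{ij},G_{it}(v)\},\qquad v\in[0,1].$$
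This function is continuous and nonincreasing, with $\Lambda(0)=1$ and $\Lambda(1)=L_{ir}$. By (6), $\Lambda(v)\ge\ell(y_{ir},v)>0$. Hence
$$\frac1{L_{ir}}-1=\int_0^1\frac{-d\Lambda(v)}{\Lambda(v)^2}\ \le\ \int_0^1\frac{-d\Lambda(v)}{\ell(y_{ir},v)^2}=\sum_{t<r}\sum_{j\in J_t}x_{ij}\,\varphi_{tr}(g_{ij}).\tag{16}$$
The last step substitutes $\gamma=G_{it}(v)$ in each term.

First apply (16) to the scheduled rates $g_{ij}=G_{it}(u)$, for one fixed $u$. Then $\Lambda(v)=\ell(y_{ir},v)$ for $v\le u$, and $\Lambda$ is constant for $v\ge u$. So (16) is an equality, with left side $1/\ell(y_{ir},u)-1$. Integrating over $u$ yields
$$V(y_{ir})=\sum_{t<r}\sum_{j\in J_t}x_{ij}\int_0^1\varphi_{tr}\big(G_{it}(u)\big)\,du.\tag{17}$$

Now apply (16) to the rates chosen by the algorithm. We have $Q_{ir}^2=Q_{ir}/L_{ir}$ and $\mathbb E[Q_{ir}]=1$. Therefore
$$\operatorname{Var}(Q_{ir})=\mathbb E\Big[Q_{ir}\Big(\frac1{L_{ir}}-1\Big)\Big]\le\sum_{t<r}\sum_{j\in J_t}x_{ij}\,\mathbb E\big[Q_{ir}\,\varphi_{tr}(g_{ij})\big].\tag{18}$$
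For $j\in J_t$, the rate $g_{ij}$ is determined by $\mathcal F_t$. By the martingale property, $Q_{ir}$ may therefore be replaced by $Q_{it}$ in each term on the right. Subtract (17) from (18), multiply by $\tau_{ir}\ge0$, and sum over $r$. ∎

*Proof of Theorem 1.* The expected weight earned by BOOST-P is
$$\mathrm{ALG}=\sum_t\sum_{j\in J_t}\sum_ix_{ij}w_{ij}\,\mathbb E[Q_{it}g_{ij}].$$
Summing Lemma 4 over $t$ gives
$$\mathrm{ALG}\ \ge\ \alpha\sum_{i,j}w_{ij}x_{ij}+\sum_i\bigg[\sum_t\sum_{j\in J_t}x_{ij}\Big(\mathbb E\big[Q_{it}C_{it}(g_{ij})\big]-\overline C_{it}\Big)-\sum_t\tau_{it}\Delta_{it}\bigg].$$
Each bracket is nonnegative by Lemma 5. We used only the feasibility of the LP solution. For an optimal solution, Lemma 1 gives $\mathrm{ALG}\ge\alpha\cdot\mathrm{OPT}$. ∎

## 6 The Schedule: Proof of Lemma 3

### 6.1 Construction

Let
$$c=\frac{\alpha}{4\varepsilon}=\frac9{14},\qquad m_0=\frac{28}{45},\qquad k(m)=c\min\{m,m_0\}\in\Big[0,\frac25\Big].$$
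We reparametrize $y$ by a variable $m$, through
$$\alpha y=\int_0^m\big(1-k(m')\big)\,dm'.$$
The value $m=m_0$ corresponds to $y=56/81$. Beyond it, $dm/dy=6/5$, so $y=1$ corresponds to $m=m_0+10/27=134/135$.

Writing $k=k(m)$, define
$$G(y,u)=\frac{\alpha}{1-k}\,\min\Big\{1,\frac u{2k}\Big\},\qquad\kappa(y)=\frac{2k(1-k)}{\alpha}.$$
Then $G\le6/5$, and $\kappa$ is nondecreasing with maximum $2/3$.

Property (P1) holds because $\int_0^1\min\{1,u/(2k)\}\,du=1-k$. Property (P2) holds because $\kappa G=\min\{2k,u\}$. Since $dm/dy=\alpha/(1-k)$,
$$\ell(y,u)=1-\int_0^m\min\Big\{1,\frac u{2k(m')}\Big\}\,dm'\ \ge\ 1-m\ \ge\ \frac1{135},\tag{19}$$
which is (P3).

Finally, $2\varepsilon\kappa=k(1-k)/c$. So (P4) is the inequality
$$(1-y)V(y)\le\begin{cases}m(1-cm)&\text{if }m\le m_0,\\28/75&\text{if }m\ge m_0.\end{cases}\tag{20}$$
Both cases use the function
$$\psi(\theta)=\theta(1-\ln\theta)=\int_0^1\min\{1,\theta/s\}\,ds,$$
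which maps $[0,1]$ into $[0,1]$.

### 6.2 The case $m\le m_0$

The case $m=0$ is trivial, so let $m>0$. By (19), $\ell=1-m$ for $u\ge2cm$, and $\ell=1-m\psi(\theta)$ for $u=2cm\theta$ with $\theta\in[0,1]$. Put $M_n=\int_0^1\psi(\theta)^n\,d\theta$. Then
$$1+V=\frac{1-2cm}{1-m}+2cm\sum_{n\ge0}M_nm^n,$$
and therefore
$$\frac{(1-m)V}{m}=1-2c\sum_{n\ge1}(M_{n-1}-M_n)\,m^n.$$

The sequence $M_n$ is nonincreasing. Substituting $\theta=e^{-s}$ gives $M_n=\int_0^\infty(1+s)^ne^{-(n+1)s}\,ds$, so
$$M_0=1,\qquad M_1=\tfrac34,\qquad M_2=\tfrac{17}{27},\qquad M_3=\tfrac{71}{128}.$$
Keeping three terms of the series and rounding, we get
$$\frac{(1-m)V}{m}\le1-0.32m-0.15m^2-0.09m^3.\tag{21}$$
We also have
$$1-y=1-\tfrac{25}{18}m+\tfrac{25}{56}m^2\le1-1.388m+0.447m^2,\tag{22}$$
$$(1-m)(1-cm)\ge1-1.643m+0.642m^2.\tag{23}$$

It suffices to show that the right side of (23) is at least the product of the right sides of (21) and (22). The difference is exactly
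$$m\,(0.065-0.09916\,m)+m^3\,(0.02484-0.05787\,m+0.04023\,m^2).$$
The first bracket is positive for $m\le28/45$. The second is positive everywhere, since its discriminant is negative. This proves (20) for $m\le m_0$.

### 6.3 The case $m\ge m_0$

Write $m=m_0+h$ with $0\le h\le10/27$, so that $1-y=\frac56\big(\frac{10}{27}-h\big)$. By (19), $\ell=\frac{17}{45}-h$ for $u\ge\frac45$, and $\ell=1-m_0\psi(\theta)-h\theta$ for $u=\frac45\theta$. Thus
$$1+V=\frac{1/5}{17/45-h}+\frac45\int_0^1\frac{d\theta}{1-m_0\psi(\theta)-h\theta}.\tag{24}$$
We must show that $\big(\frac{10}{27}-h\big)V\le\frac65\cdot\frac{28}{75}=0.448$.

**Bounding the integral by a finite sum.** The concave function $\psi$ lies below each of its tangents $s\theta+e^{-s}$. On the five consecutive intervals of length $0.2$, we use the lines
$$2\theta+0.14,\quad1.225\,\theta+0.295,\quad0.64\,\theta+0.529,\quad0.37\,\theta+0.691,\quad0.09\,\theta+0.915.$$
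Each has slope $s$ and intercept at least $e^{-s}$. Together they form a continuous piecewise linear function $\widehat\psi\ge\psi$.

After $\psi$ is replaced by $\widehat\psi$, the integrand in (24) is the reciprocal of a positive linear function on each interval. It is convex there, so the trapezoid rule gives an upper bound. We obtain
$$1+V\le S(h):=\sum_n\frac{q_n}{B_n-\theta_nh},$$
with the entries below. The first six columns have $B_n\le1-m_0\widehat\psi(\theta_n)$. The last column is the first term of (24).

| $\theta_n$ | 0 | 0.2 | 0.4 | 0.6 | 0.8 | 1 | 1 |
|---|---|---|---|---|---|---|---|
| $\widehat\psi(\theta_n)$ | 0.14 | 0.54 | 0.785 | 0.913 | 0.987 | 1.005 | – |
| $B_n$ | 0.91 | 0.66 | 0.51 | 0.43 | 0.385 | 0.374 | 17/45 |
| $q_n$ | 0.08 | 0.16 | 0.16 | 0.16 | 0.16 | 0.08 | 0.2 |

**Maximizing over $h$.** Let $F(h)=\big(\frac{10}{27}-h\big)\big(S(h)-1\big)$. Every column satisfies $B_n>\frac{10}{27}\theta_n$, so
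$$F''(h)=\sum_n\frac{2q_n\theta_n\big(\frac{10}{27}\theta_n-B_n\big)}{(B_n-\theta_nh)^3}\le0.$$
Hence $F$ lies below its tangent at $h=0.1$. At that point,
$$S(0.1)=\frac{0.08}{0.91}+\frac{0.16}{0.64}+\frac{0.16}{0.47}+\frac{0.16}{0.37}+\frac{0.16}{0.305}+\frac{0.08}{0.274}+0.72=2.6473\ldots,$$
$$S'(0.1)=\frac{0.032}{0.64^2}+\frac{0.064}{0.47^2}+\frac{0.096}{0.37^2}+\frac{0.128}{0.305^2}+\frac{0.08}{0.274^2}+2.592=6.1026\ldots.$$
These values give $F(0.1)<0.4455$ and $0<F'(0.1)<0.003$. Therefore, on $[0,10/27]$,
$$F(h)<0.4455+0.003\cdot0.28<0.448.$$
This completes the proof of (20) and of Lemma 3. ∎

## 7 Proof of the Main Theorems 2 and 3

### 7.1 Proof of Theorem 2

LP (1) has polynomial size. Fix an integer $N=\Theta(1/\eta)$. We make three changes to BOOST-P.

**Step functions.** Let $\omega_{ij}(g)=\max\{w_{ij}-\pi_{it}(g),0\}$ on $[0,\beta_{it}]$, and let it be zero beyond. This function is nonincreasing, with values in $[0,w_{ij}]$. Replace it by a nonincreasing step function $0\le\widehat\omega_{ij}\le\omega_{ij}$ such that

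- its breakpoints are multiples of $1/N$;
- its values are multiples of $w_{ij}/N$;
- $\int(\omega_{ij}-\widehat\omega_{ij})=O(w_{ij}/N)$.

Define $b_{ij}(z)$ from $\widehat\omega_{ij}$, and run the greedy knapsack on the positive steps of $\widehat\omega_{ij}$.

Such a function can be found in polynomial time. By Section 6, $\ell$ has a closed form in square roots and logarithms, and it is at least $1/135$. So $\ell$ and $G_{it}$ can be evaluated to polynomially many bits. The function $G_{it}$ is concave and vanishes at zero. Since $\kappa(y)=\Omega(y)$, property (P2) gives $G_{it}(u)=O\big(\sqrt{u/(y_{i,t+1}-y_{it})}\big)$, which also bounds its modulus of continuity.

Hence, for each grid point $g\le\beta_{it}-2/N$, polynomially many bisection steps find $u$ with $g\le G_{it}(u)\le g+1/N$. The sum $\sum_{r>t}\tau_{ir}/\ell(y_{ir},u)^2$ lies between $\pi_{it}(g)$ and $\pi_{it}(g+2/N)$. Rounding it upward gives a lower estimate of $\omega_{ij}$ on $(g-1/N,g]$ that is at least $\omega_{ij}(g+2/N)-O(w_{ij}/N)$. We take running minima of these estimates, and use zero on the last $O(1)$ cells.

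**Truncated means.** In (9), replace each $a_{it}(b)$ by a nonnegative multiple of $1/N$ that underestimates it by $O(1/N)$. A Riemann sum of the monotone integrand provides one.

**Rates.** Round each $g_{ij}$ down to a multiple of $1/N$ before sampling and updating the levels.

Lemmas 2 and 5 hold for any feasible rates in $[0,\beta_{it}]$ determined by $\mathcal F_t$, and for any nonnegative $\tau_{ir}$. They are therefore unaffected. Inequality (14) also remains valid, because decreasing $\nu_j(z)$ preserves the two facts used to prove it, namely $\nu\le\alpha$ and $\sum_i\rho_i^2b_i^2V(y_{it})\le4\varepsilon(\mu-\nu)$.

The first two changes weaken (15) by $O(1/N)\sum_i\rho_{ij}w_{ij}$. The third lowers the expected value in (12) by at most $\frac1N\sum_i\rho_{ij}w_{ij}$, because $\mathbb E[Q_{it}]=1$. The total loss is therefore $O(1/N)\sum_{i,j}w_{ij}x_{ij}$.

Each $\tau_{it}$ and each $L_{it}$ is now a sum of polynomially many rationals, built from the input, the LP solution and grid values. Their bit lengths do not compound from round to round. So the algorithm runs in polynomial time. ∎

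### 7.2 Proof of Theorem 3

We use duality between weighted and coordinatewise guarantees, as in [10]. There are finitely many deterministic online policies. Let $K$ be the set of vectors that are dominated coordinatewise by the vector of pair-matching probabilities of some mixture of these policies. The set $K$ is closed, convex and downward closed.

Suppose $\alpha x\notin K$. Then some vector $w$ strictly separates $\alpha x$ from $K$, and $w\ge0$ because $K$ is downward closed. With these weights, every online policy earns less than $\alpha\sum_{i,j}w_{ij}x_{ij}$. This contradicts Theorem 1. ∎

## 8 Conclusions and Future Work

We showed that boosting, attenuated by prices on the variance of martingale weights, recovers a $0.72$ fraction of the online optimum in edge-weighted Bayesian matching. The previous ratio was $0.678$.

We have not determined the best ratio achievable in polynomial time, or the exact integrality gap of LP (1). Our analysis uses only pairwise moments of the weights, and higher moments may give more. It would also be interesting to extend the method to general graphs, where a match removes two agents that could both be needed later.
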